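# Categorified traces of exact algebras: reduction to relative centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henriques, Penneys and Tener proved that, for fusion categories in characteristic zero, the categorified trace $\operatorname{Tr}(A\otimes B)$ of two semisimple algebras is semisimple. We determine exactly when the corresponding statement holds for arbitrary finite tensor categories in arbitrary characteristic. The main step identifies the ideals of $\operatorname{Tr}(A\otimes B)$, after a Morita adjustment of $B$ if necessary, with those of a tensor product of two commutative algebras. As applications we solve a problem and prove a conjecture of Gainutdinov and Laugwitz.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Fix finite tensor categories $\mathcal C,\mathcal M$ over $k$ and a tensor functor $\Phi:\mathcal C\to\mathcal Z(\mathcal M)$ to the Drinfeld centre. Let $\operatorname{Tr}:\mathcal M\to\mathcal C$ be the right adjoint of the composite $\mathcal C\to\mathcal Z(\mathcal M)\to\mathcal M$. For algebras $A,B$ in $\mathcal M$, the object $\operatorname{Tr}(A\otimes B)$ is an algebra in $\mathcal C$ [HPT, Prop. 5.5]. Its product is recalled in §3.

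An algebra is *exact* if its category of modules is an exact module category. By [CSZ], this is equivalent to being a finite product of simple algebras. In a fusion category, the exact algebras are precisely the semisimple algebras of [HPT]. An algebra is *separable* if its multiplication has a bimodule section.

### Previous results

1. **Henriques–Penneys–Tener** [HPT, Theorem A]. If $\mathcal C,\mathcal M$ are fusion categories of characteristic zero and $A,B$ are semisimple, then $\operatorname{Tr}(A\otimes B)$ is semisimple. They also treat semisimple categories, possibly infinite, assuming that the category of $A$-$B$-bimodules is semisimple. We consider only finite categories.

2. **Jaklitsch–Yadav** [JY]. Categories of module functors between exact $\mathcal M$-module categories are exact over $\mathcal Z(\mathcal M)$. Restriction along a tensor functor that preserves projectives preserves exactness. Together these imply that $\operatorname{Tr}(A\otimes B)$ is exact for exact $A,B$, provided $\Phi$ preserves projectives.

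3. **Gainutdinov–Laugwitz** [GL]. They study braided categories, which is the case $\mathcal M=\mathcal C$, and show that tensor products of exact algebras can fail to be exact, even in characteristic zero. They call a module category *fully exact* if relative tensor product with it preserves exactness, and characterize this by preservation of projectives under $\alpha$-induction. They ask whether there is a non-semisimple braided category whose exact module categories are all fully exact, and suggest that there may be none in characteristic zero (Outlook, item (3)). They also conjecture that $\mathrm{Vec}$ is not fully exact over any small quantum group $u_q(\mathfrak g)$, and prove this for $\mathfrak{sl}_2$.

The preprint [DSZ] continues the study begun in [GL]; I have not been able to consult its full text.

### New results

Let $\mathcal C'\subset\mathcal Z(\mathcal M)$ be the centralizer of $\Phi(\mathcal C)$: the braided tensor subcategory of objects whose double braiding with every $\Phi(c)$ is the identity. The **relative centre** $K_A$ of an algebra $A$ is the largest subobject of its full centre $Z(A)\in\mathcal Z(\mathcal M)$ that lies in $\mathcal C'$. It is a commutative algebra in $\mathcal C'$.

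Write $\operatorname{Id}(S)$ for the lattice of two-sided ideals of an algebra $S$. Isomorphisms of such lattices are always required to preserve products of ideals.

**Theorem 1.** *Let $A,B$ be exact algebras in $\mathcal M$.*

*(a) The $\mathcal C$-module category ${}_A\mathcal M_B$ is exact if and only if the algebra $K_A\otimes K_B$ is exact. In that case $\operatorname{Tr}(A\otimes B)$ is exact and has at most as many simple factors as $K_A\otimes K_B$.*

*(b) If $\operatorname{Tr}$ is exact and faithful on ${}_A\mathcal M_B$, then*
$$\operatorname{Id}\big(\operatorname{Tr}(A\otimes B)\big)\cong\operatorname{Id}(K_A\otimes K_B).$$
*In particular, one of these algebras is exact, or simple, if and only if the other is.*

*The hypothesis of (b) holds if $\mathcal C\to\mathcal M$ is dominant. For every $\Phi$, it holds after replacing $B$ by a suitable Morita equivalent algebra, which does not change $K_B$.*

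**Theorem 2.** *For an exact algebra $A$ in $\mathcal M$, the following are equivalent:*

1. *$\operatorname{Tr}(A\otimes B)$ is exact for every exact $B$;*
2. *$K_A$ is separable;*
3. *$A\otimes\Phi(P)$ is a projective $A$-bimodule for every projective $P\in\mathcal C$.*

The next theorem gives the exact range of validity of the conclusion of [HPT, Theorem A].

**Theorem 3.** *(a) $\operatorname{Tr}(A\otimes B)$ is exact for all exact $A,B$ if and only if every exact commutative algebra in $\mathcal C'$ is separable.*

*(b) $\operatorname{Tr}(A\otimes B)$ is simple for all simple $A,B$ if and only if $\mathbf 1$ is the only simple commutative algebra in $\mathcal C'$.*

In characteristic zero, exact algebras in a fusion category are separable, and the centre of a fusion category is fusion [ENO, Theorem 2.15]. So it suffices in (a) that $\mathcal C'$ alone be semisimple, and this is automatic when $\mathcal M$ is fusion. This recovers [HPT, Theorem A]; for a non-closed field one first extends scalars.

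In §6 we specialize to braided categories. We characterize those whose exact module categories are all fully exact, deduce that non-semisimple examples exist in characteristic zero, and prove the conjecture on $u_q(\mathfrak g)$.

The model for Theorem 1 is the classical fact that the ideals of a tensor product of simple algebras over a field come from the tensor product of their centres. The condition in Theorem 3(a) is the analogue of the field being perfect.

## 2. Preliminaries

We follow [EGNO] and suppress associators. Tensor functors are exact. The *image* of a tensor functor consists of the subquotients of its values, and the functor is *dominant* if its image is the whole target. Module categories are finite, with action right exact in each variable; the action is then exact in each variable [DSS]. A module category is *exact* if the action of a projective object on any object is projective.

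We write $\mathcal E_S$ and ${}_S\mathcal E$ for right and left $S$-modules, and $X^\vee$ for whichever dual the formula requires. In a braided category, $U\otimes V$ denotes the algebra with product $(m_U\otimes m_V)(U\otimes\beta_{V,U}\otimes V)$.

We use the following known facts and their left–right mirror images. For (F2)–(F4), see [EO], [EGNO, Chapters 6–7] and [DSS].

**(F1)** [CSZ, Theorem 7.1]. For an algebra in a finite tensor category, the following are equivalent: it is exact; it has no nonzero nilpotent ideal; it is a finite product of simple algebras.

**(F2)** Every left module category over a finite tensor category $\mathcal E$ is equivalent to some $\mathcal E_S$. Adjoints of module functors are module functors. If $\underline{\operatorname{Hom}}(G,-)$ is exact and faithful, it induces an equivalence with the category of $\underline{\operatorname{End}}(G)$-modules.

**(F3)** Every module functor out of an exact module category is exact. For an object $G$ of an exact module category, $\underline{\operatorname{End}}(G)$ is exact, with one simple factor for each indecomposable summand of the category in which $G$ has a nonzero component. Bimodules over an exact algebra form a finite multitensor category, which is a tensor category if the algebra is simple.

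**(F4)** The right adjoint of a dominant tensor functor between finite tensor categories is exact and faithful.

Call a full subcategory of an abelian category *closed* if it is closed under subquotients and finite direct sums. For closed $\mathcal U,\mathcal V$, let $\mathcal U*\mathcal V$ consist of the objects $X$ having a subobject $X'\in\mathcal V$ with $X/X'\in\mathcal U$. For an $\mathcal E$-module category $\mathcal X$, let $\operatorname{Cl}_{\mathcal E}(\mathcal X)$ be the set of closed subcategories stable under $\mathcal E$, ordered by reverse inclusion and equipped with the product $*$.

The following is a categorical form of a standard correspondence in ring theory.

**Lemma 2.1.** *The map $I\mapsto\mathcal E_{S/I}$ is an isomorphism $\operatorname{Id}(S)\cong\operatorname{Cl}_{\mathcal E}(\mathcal E_S)$. The same holds for left modules, with the order of products reversed.*

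*Proof.* The map is an order embedding because $I$ is the annihilator of $S/I$. Given a stable closed $\mathcal W$, let $I$ be the smallest right ideal with $S/I\in\mathcal W$; it exists by finite length. For $X\in\mathcal W$, the action transposes to a right module map $S\to X^\vee\otimes X$. Its target lies in $\mathcal W$, so it kills $I$. Thus $XI=0$. Taking $X=S/I$ shows that $I$ is two-sided.

Conversely, a module $X$ with $XI=0$ is a quotient of $X\otimes S/I\in\mathcal W$. Hence $\mathcal W=\mathcal E_{S/I}$. Finally, $XIJ=0$ if and only if $XI\in\mathcal E_{S/J}$, which holds if and only if $X\in\mathcal E_{S/I}*\mathcal E_{S/J}$. ∎

The lattice $\operatorname{Id}(S)$ is unchanged on passing to a tensor subcategory containing $S$. Likewise, an algebra in ${}_A\mathcal M_A$ is an algebra $S$ in $\mathcal M$ with a homomorphism $A\to S$, and its ideals and their products are the same in both categories.

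**Lemma 2.2.** *Let $F:\mathcal B\to\mathcal D$ be a tensor functor between finite tensor categories, with image $\mathcal E$ and right adjoint $R$.*

*(a) $\operatorname{Cl}_{\mathcal B}(\mathcal X)=\operatorname{Cl}_{\mathcal E}(\mathcal X)$ for every $\mathcal E$-module category $\mathcal X$.*

*(b) $\operatorname{Id}(U)\cong\operatorname{Id}(R(U))$ for every algebra $U$ in $\mathcal E$. In particular, $R(\mathbf 1)$ is simple.*

*Proof.* Part (a) holds because the action is exact and every object of $\mathcal E$ is a subquotient of some $F(b)$.

For (b), regard $\mathcal E_U$ as a $\mathcal B$-module category. Then $\underline{\operatorname{Hom}}(U,-)=R$, which is exact and faithful on $\mathcal E_U$ by (F4). So $\mathcal E_U\simeq\mathcal B_{R(U)}$ by (F2). Now apply (a) and Lemma 2.1. ∎

## 3. The trace algebra and the relative centre

Write $\sigma_{V,X}:V\otimes X\to X\otimes V$ for the half-braiding of $V\in\mathcal Z(\mathcal M)$. We often abbreviate $\Phi(c)$ to $c$.

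For an algebra $A$ in $\mathcal M$ there is an exact monoidal functor
$$F_A:\mathcal Z(\mathcal M)\to{}_A\mathcal M_A,\qquad F_A(V)=A\otimes V,$$
where the right action uses $\sigma_{V,A}$. For a left $A$-module $X$, applying $\sigma_{V,X}$ and then the action gives a natural isomorphism
$$F_A(V)\otimes_AX\cong X\otimes V.\tag{1}$$

The category ${}_A\mathcal M_B$ is a right $\mathcal C$-module category via $X\triangleleft c=X\otimes_BF_B(c)=X\otimes c$. By (1), there is an isomorphism of bimodules
$$X\triangleleft c\cong F_A(c)\otimes_AX.\tag{2}$$

### The trace algebra

Put $T=\operatorname{Tr}(A\otimes B)$, with counit $\varepsilon:\Phi T\to A\otimes B$. The unit of $T$ is the mate of $u_A\otimes u_B$. Its product is the mate of
$$(m_A\otimes m_B)\,(A\otimes\varepsilon\otimes B)\,(A\otimes\sigma_{\Phi T,B}^{-1})\,(\varepsilon\otimes\Phi T):\ \Phi T\otimes\Phi T\to A\otimes B.\tag{3}$$
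This is the algebra of [HPT]: the mate of their product is computed in the proof of their Lemma 4.19, with $w=\mathbf 1$, $x=A$, $y=B$, $z=A\otimes B$. Formula (3) needs no pivotal structure.

**Lemma 3.1** (compare the proof of [HPT, Theorem 5.6]). *In the $\mathcal C$-module category ${}_A\mathcal M_B$, we have $\underline{\operatorname{Hom}}(A\otimes B,-)=\operatorname{Tr}$, and $\underline{\operatorname{End}}(A\otimes B)=T$ as algebras. The functor $\operatorname{Tr}$ is exact and faithful on ${}_A\mathcal M_B$ if $\mathcal C\to\mathcal M$ is dominant, or if $B$ is a projective generator of $\mathcal M_B$.*

*Proof.* The map $A\otimes\sigma_{c,B}^{-1}$ identifies $(A\otimes B)\triangleleft c$ with the free bimodule $A\otimes c\otimes B$. Therefore
$$\operatorname{Hom}_{A|B}((A\otimes B)\triangleleft c,X)=\operatorname{Hom}_{\mathcal M}(\Phi c,X)=\operatorname{Hom}_{\mathcal C}(c,\operatorname{Tr}X).$$
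The evaluation $\mathrm{ev}:(A\otimes B)\triangleleft T\to A\otimes B$ is the composite of the three leftmost factors of (3). The product of the internal End is the mate of $\mathrm{ev}\circ(\mathrm{ev}\triangleleft T)$. Restricting this map along $u_A\otimes u_B$ gives (3). The units also agree.

The dominant case follows from (F4). If $B$ is a projective generator, then $\operatorname{Hom}_{\mathcal M}(\mathbf 1,-)=\operatorname{Hom}_B(B,-)$ is exact and faithful on $\mathcal M_B$. Hence
$$\operatorname{Hom}_{\mathcal C}(c,\operatorname{Tr}X)=\operatorname{Hom}_{\mathcal M}(\mathbf 1,c^\vee\otimes X)$$
is exact in $X$ for all $c$, and faithful for $c=\mathbf 1$. ∎

Every algebra $B$ is Morita equivalent to one satisfying the last condition: by (F2), take $\underline{\operatorname{End}}(G)$ for a projective generator $G$ of $\mathcal M_B$.

### The relative centre

Call a map $f:V\to A$ in $\mathcal M$, with $V\in\mathcal Z(\mathcal M)$, *central* if
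$$m_A(f\otimes A)=m_A(A\otimes f)\sigma_{V,A}.$$
The full centre $Z(A)$ is the value at $A$ of the right adjoint of $F_A$. Thus
$$\operatorname{Hom}_{\mathcal Z(\mathcal M)}(V,Z(A))=\operatorname{Hom}_{A|A}(F_A(V),A)=\{\text{central maps }V\to A\}.\tag{4}$$
It is a commutative algebra and a Morita invariant of $A$ [D]. When $V$ is an algebra, homomorphisms $V\to Z(A)$ correspond to central homomorphisms $V\to A$.

It follows that $K_A=R_A(A)$, where $R_A$ is right adjoint to $F_A|_{\mathcal C'}$. The algebra $K_A$ is commutative and Morita invariant, and (4) gives $K_{A_1\times A_2}=K_{A_1}\times K_{A_2}$. By Lemma 2.2(b), $K_A$ is simple if $A$ is simple. Hence $K_A$ is exact if $A$ is exact.

For an algebra $U$ in $\mathcal C'$, let $B\otimes U$ denote the algebra $F_B(U)$. Its product is $(m_B\otimes m_U)(B\otimes\sigma_{U,B}\otimes U)$.

**Lemma 3.2.** *If $B$ is simple, then $\operatorname{Id}(B\otimes U)\cong\operatorname{Id}(K_B\otimes U)$.*

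*Proof.* By Lemma 2.2(b), it suffices to show that $R_BF_B(U)\cong K_B\otimes U$ as algebras. Let $f:K_B\to B$ be the universal central map, so that the counit is $\epsilon=m_B(B\otimes f):F_B(K_B)\to B$. By rigidity, the mate
$$p:K_B\otimes U\to R_BF_B(U)$$
of $\epsilon\otimes_B\mathrm{id}$ is an isomorphism; this is the projection formula. It preserves units.

Naturality of $\sigma_{U,-}$ with respect to $f$ gives
$$(\epsilon\otimes_B\mathrm{id})\,F_B(\sigma_{U,K_B})=\mathrm{id}\otimes_B\epsilon.$$
Since $\epsilon$ is multiplicative, both $p\circ m$ and $m\circ(p\otimes p)$ therefore have mate $F_B(m_U)(\epsilon\otimes_B\mathrm{id}\otimes_B\epsilon\otimes_B\mathrm{id})$. ∎

## 4. The ideal correspondence

Fix a simple algebra $A$. Put $\mathcal A={}_A\mathcal M$ and $\mathcal D={}_A\mathcal M_A$, and let $\mathcal E\subset\mathcal D$ be the image of $F_A\Phi$.

By (F3), bimodules over $\mathbf 1\times A$ form a rigid category. Consequently $\otimes_A:\mathcal D\times\mathcal A\to\mathcal A$ is biexact, and duality gives an anti-equivalence $Y\mapsto Y^\vee$ from $\mathcal M_A$ to $\mathcal A$ with
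$$\operatorname{Hom}_{\mathcal D}(X\otimes Y,e)\cong\operatorname{Hom}_{\mathcal A}(X,e\otimes_AY^\vee).\tag{5}$$

For a left $\mathcal E$-module category $\mathcal X$, let $\mathcal H(\mathcal X)$ be the category of right exact $\mathcal E$-module functors $\mathcal A\to\mathcal X$. It is a left $\mathcal M$-module category via $(Y\triangleright G)(X)=G(X\otimes Y)$. We will compute $\mathcal H({}_A\mathcal M_B)$ in two ways.

**Lemma 4.1.** *For an algebra $S$ in $\mathcal E$, there is an equivalence of left $\mathcal M$-module categories $\mathcal M_S\simeq\mathcal H(\mathcal E_S)$. For every $\mathcal X$, the map $\mathcal W\mapsto\mathcal H(\mathcal W)$ is an isomorphism*
$$\operatorname{Cl}_{\mathcal E}(\mathcal X)\cong\operatorname{Cl}_{\mathcal M}(\mathcal H(\mathcal X)).$$

*Proof.* Let $\pi:\mathcal D\to\mathcal E$ be left adjoint to the inclusion. It is an $\mathcal E$-bimodule functor by (F2). Hence
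$$\Theta:\mathcal M_A\to\mathcal H(\mathcal E),\qquad\Theta(Y)(X)=\pi(X\otimes Y)$$
is an $(\mathcal M,\mathcal E)$-bimodule functor.

Taking right adjoints is an anti-equivalence from $\mathcal H(\mathcal E)$ to the category of left exact $\mathcal E$-module functors $\mathcal E\to\mathcal A$. The latter is equivalent to $\mathcal A$ by evaluation at the unit. By (5), the composite of these two functors with $\Theta$ is $Y\mapsto Y^\vee$. Thus $\Theta$ is an equivalence.

Taking right $S$-modules on both sides gives $\mathcal M_S\simeq\mathcal H(\mathcal E_S)$. For each ideal $I$ of $S$, this equivalence carries $\mathcal M_{S/I}$ onto $\mathcal H(\mathcal E_{S/I})$. The ideals of $S$ in $\mathcal E$ and in $\mathcal M$ coincide, so the last assertion follows from (F2) and Lemma 2.1. ∎

The category $\mathcal H(\mathcal A)$ is an $\mathcal M$-bimodule category, with right action $(G\triangleleft Y)(X)=G(X)\otimes Y$. For an algebra $K$ in $\mathcal Z(\mathcal M)$, the category $\mathcal M_K$ is also a bimodule category: for $X\in\mathcal M_K$, the algebra $K$ acts on $X\otimes Y$ through $\sigma_{K,Y}^{-1}$.

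The next proposition is the key step. Obtaining a central algebra from the adjoint of an action functor is an idea of Shimizu [Sh]. Related relative constructions appear in [DMNO], [Mo] and [SY].

**Proposition 4.2.** *There is an equivalence of $\mathcal M$-bimodule categories $\mathcal H(\mathcal A)\simeq\mathcal M_{K_A}$.*

*Proof.* **Step 1: $\mathcal H(\mathcal A)$ is exact over $\mathcal M\boxtimes\mathcal M^{\mathrm{mp}}$.** Here $\mathrm{mp}$ denotes the opposite tensor product.

Consider a nonzero closed subcategory stable under both actions. By Lemma 4.1 it equals $\mathcal H(\mathcal W)$ for some closed $\mathcal W\subset\mathcal A$. Choose $G$ in it and $X\in\mathcal A$ with $G(X)\neq0$. Right stability gives $G(X)\otimes Y\in\mathcal W$ for all $Y\in\mathcal M$. The subquotients of these objects form a nonzero closed subcategory of ${}_A\mathcal M$ stable under $\mathcal M$. Since $A$ is simple, Lemma 2.1 gives $\mathcal W=\mathcal A$.

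By (F2) and Lemma 2.1, $\mathcal H(\mathcal A)$ is therefore the category of modules over a simple algebra in $\mathcal M\boxtimes\mathcal M^{\mathrm{mp}}$. It is exact by (F1).

**Step 2: monadicity.** The right exact bimodule functor
$$\iota:\mathcal M\to\mathcal H(\mathcal A),\qquad\iota(Y)=-\otimes Y$$
has a right adjoint $\rho$, again a bimodule functor. By Step 1 and (F3), $\rho$ is exact. Its kernel is closed, is stable under both actions, and does not contain $\iota(\mathbf 1)$. So the kernel is zero and $\rho$ is faithful.

The bimodule endofunctors of $\mathcal M$ are the functors $-\otimes V$ with $V\in\mathcal Z(\mathcal M)$, and their morphisms are those of $\mathcal Z(\mathcal M)$. The monad $\rho\iota$ is thus $-\otimes K$ for an algebra $K$ in $\mathcal Z(\mathcal M)$. Beck's theorem gives a bimodule equivalence $\mathcal H(\mathcal A)\simeq\mathcal M_K$.

**Step 3: $K\cong K_A$ as objects.** By adjunction, morphisms $V\to K$ in $\mathcal Z(\mathcal M)$ correspond to bimodule transformations $\iota\circ(-\otimes V)\to\iota$. Such a transformation has components
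$$t_{X,Y}:X\otimes Y\otimes V\to X\otimes Y\qquad(X\in\mathcal A,\ Y\in\mathcal M).$$
Left $\mathcal M$-linearity says that $t_{X,Y}=t_{X\otimes Y,\mathbf 1}$. The data are therefore a natural family $t_X:X\otimes V\to X$ in $\mathcal A$, subject to right $\mathcal M$-linearity and $\mathcal E$-linearity:
$$t_{X\otimes Y}=(t_X\otimes Y)(X\otimes\sigma_{V,Y}^{-1})\qquad(Y\in\mathcal M),\tag{6}$$
$$t_{e\otimes_AX}=e\otimes_At_X\qquad(e\in\mathcal E).\tag{7}$$

Under (1), condition (6) says that $t$ is a morphism of right $\mathcal M$-module functors $F_A(V)\otimes_A-\to A\otimes_A-$. Such morphisms correspond to bimodule maps $t_A:F_A(V)\to A$. By (4), they correspond to morphisms $g:V\to Z(A)$, naturally in $V$.

By naturality and exactness, it suffices to impose (7) for $e=F_A(c)$ with $c\in\mathcal C$. Under (1), it then reads
$$t_{X\otimes c}=(t_X\otimes c)(X\otimes\sigma_{c,V}).$$
Put $d_{V,c}=\sigma_{c,V}\sigma_{V,c}-\mathrm{id}_{V\otimes c}$. In view of (6), the condition becomes
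$$(t_X\otimes c)(X\otimes d_{V,c})=0\quad\text{for all }X,c.$$

Transpose $d_{V,c}$ to a morphism $d^\flat:V\otimes c\otimes c^\vee\to V$ in $\mathcal Z(\mathcal M)$. The condition says that $t_X(X\otimes d^\flat)=0$ for all $X$. By naturality in $V$, this means $gd^\flat=0$, or equivalently $(g\otimes c)d_{V,c}=0$. Factor $g$ through its image. Naturality of $d$ and exactness of $\otimes$ turn the last equation into $d_{\operatorname{im}g,\,c}=0$.

Thus (7) holds exactly when $\operatorname{im}g\in\mathcal C'$, that is, when $g$ factors through $K_A$. By Yoneda's lemma, the map $g:K\to Z(A)$ corresponding to $\mathrm{id}_K$ is an isomorphism onto $K_A$.

**Step 4: $g$ is an algebra map.** The transformation corresponding to $\mathrm{id}_K$ is the counit $\iota\rho\iota\to\iota$, which is an action of the monad $\rho\iota$. Hence
$$t_X(X\otimes u_K)=\mathrm{id}_X,\qquad t_X(X\otimes m_K)=t_X\,t_{X\otimes K}=t_X(t_X\otimes K),$$
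where the last equality is naturality of $t$. Since $t_A$ is left $A$-linear, the central map $t_A(u_A\otimes K):K\to A$ is an algebra map. Therefore so is $g$. ∎

**Corollary 4.3.** *If $A$ is simple and $B$ is any algebra, then $\operatorname{Cl}_{\mathcal C}({}_A\mathcal M_B)\cong\operatorname{Id}(B\otimes K_A)$.*

*Proof.* Take right $B$-modules in Proposition 4.2. This gives equivalences of left $\mathcal M$-module categories
$$\mathcal H({}_A\mathcal M_B)=\mathcal H(\mathcal A)_B\simeq(\mathcal M_{K_A})_B=\mathcal M_{B\otimes K_A}.$$
For the last equality, note that a $B$-action $b$ on $X$ is linear for a $K_A$-action $\kappa$ exactly when $b(\kappa\otimes B)=\kappa(b\otimes K_A)(X\otimes\sigma_{K_A,B})$. This is the commutation relation defining $B\otimes K_A$.

By (2) and Lemma 2.2(a), $\operatorname{Cl}_{\mathcal C}({}_A\mathcal M_B)=\operatorname{Cl}_{\mathcal E}({}_A\mathcal M_B)$. Now apply Lemmas 4.1 and 2.1. ∎

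### Proof of Theorem 1

For simple $A,B$, Corollary 4.3 and Lemma 3.2 give
$$\operatorname{Cl}_{\mathcal C}({}_A\mathcal M_B)\cong\operatorname{Id}(K_B\otimes K_A).\tag{8}$$
For exact $A,B$, both sides are products over pairs of simple factors, so (8) still holds.

For commutative algebras $U,V$ in a braided category, $\beta_{V,U}$ identifies $V\otimes U$ with the opposite algebra $W=(U\otimes V,m\beta)$. Indeed, $U$ and $V$ are subalgebras of $W$, and the product maps $V\otimes U\to W$ and $U\otimes V\to W$ are $\beta_{V,U}$ and $\beta_{V,U}\beta_{U,V}$. Thus exchanging $K_A$ and $K_B$ preserves the ideal lattice and reverses products.

By (F2), write the right $\mathcal C$-module category ${}_A\mathcal M_B$ as ${}_S\mathcal C$. Lemma 2.1 for left modules also reverses products, so (8) yields
$$\operatorname{Id}(S)\cong\operatorname{Id}(K_A\otimes K_B).$$
By (F1), one of these algebras is exact if and only if the other is. In that case they have the same number of maximal ideals, hence of simple factors. This number is the number of indecomposable summands of ${}_A\mathcal M_B$. Part (a) now follows from Lemma 3.1 and (F3).

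Under the hypothesis of (b), Lemma 3.1 and (F2) allow us to take $S=\operatorname{Tr}(A\otimes B)$. The final assertions of the theorem were proved in §3. ∎

Some hypothesis is needed in (b). For $\mathcal C=\mathrm{Vec}$, $\mathcal M=\mathrm{Vec}_G$ and $A=B=\mathbf 1$, the trace is $k$, whereas $K_A\otimes K_B=k^G\otimes k^G$ has $|G|$ simple factors.

## 5. Separability

**Lemma 5.1.** *In a finite braided tensor category:*

*(a) If $U$ is separable and $V$ is exact, then $U\otimes V$ is exact.*

*(b) If $K$ is commutative and $K\otimes K$ is exact, then $K$ is separable.*

*(c) An exact subalgebra $K$ of a separable commutative algebra $L$ is separable.*

*Proof.* (a) This is known [GL]; we recall the argument. Put $W=U\otimes V$, and let $e:\mathbf 1\to U\otimes U$ be the unit followed by a bimodule section of $m_U$. For a right $W$-module $X$, define $s:X\to X\otimes_VW$ by inserting $e$ and acting on $X$ with its first factor.

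The map $s$ is a section of the action. It is $U$-linear because $e$ is $U$-central. It is $V$-linear because $\beta_{V,U\otimes U}(V\otimes e)=e\otimes V$. So $X$ is a $W$-module summand of $X\otimes_VW$. If $P$ is projective, then $P\otimes X$ is projective over $V$. Hence $P\otimes X\otimes_VW$ and its summand $P\otimes X$ are projective over $W$.

(b) By commutativity, $m:K\otimes K\to K$ is an epimorphism and an algebra map. Its source is a product of simple algebras, so its kernel has a complementary ideal $J$. The inverse of $m|_J$ is a $(K\otimes K)$-bimodule section of $m$. Restricting to the left action of $K\otimes\mathbf 1$ and the right action of $\mathbf 1\otimes K$ proves separability.

(c) The algebra $W=L\otimes K$ is exact by (a). Let $i:L\to W$ be the inclusion. Commutativity of $L$ gives
$$m_W(W\otimes i)=m_W(i\otimes W)\beta_{W,L},$$
since both sides equal $(m_L\otimes K)(L\otimes\beta_{K,L})$. Thus $LJ=JL$ for every subobject $J\subset W$.

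Let $J$ be a nilpotent ideal of the subalgebra $K\otimes K\subset W$. Since $W=L\cdot(\mathbf 1\otimes K)$, the subobject $LJ$ is an ideal of $W$, and $(LJ)^n=LJ^n$. So $LJ=0$ by (F1), and hence $J=0$. Therefore $K\otimes K$ is exact, and (b) applies. ∎

**Lemma 5.2.** *Every simple commutative algebra $K$ in $\mathcal C'$ embeds in $K_A$ for some simple algebra $A$ in $\mathcal M$.*

*Proof.* Regard $K$ as an algebra in $\mathcal M$, and let $f:K\to A$ be its quotient by a maximal ideal. Commutativity of $K$ and naturality of $\sigma_{K,-}$ give
$$m_A(f\otimes A)(K\otimes f)=fm_K=fm_K\sigma_{K,K}=m_A(A\otimes f)\sigma_{K,A}(K\otimes f).$$
As $K\otimes f$ is an epimorphism, $f$ is central. It therefore induces a unital homomorphism $K\to K_A\neq0$ in $\mathcal C'$. This is a monomorphism because $K$ is simple. ∎

### Proof of Theorem 2

If $K_A$ is separable and $B$ is exact, then $K_A\otimes K_B$ is exact by Lemma 5.1(a). Theorem 1(a) gives (2)⇒(1).

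Assume (1). Choose $B$ Morita equivalent to $A$ such that Theorem 1(b) applies. Then $K_A\otimes K_A\cong K_A\otimes K_B$ is exact, and Lemma 5.1(b) gives (2).

The projective objects of the multitensor category ${}_A\mathcal M_A$ form a tensor ideal. So (3) is equivalent to exactness of ${}_A\mathcal M_A$ over $\mathcal C$. By Theorem 1(a), this is equivalent to exactness of $K_A\otimes K_A$, and hence to (2) by Lemma 5.1(a),(b). ∎

### Proof of Theorem 3

(a) For exact $A$, the algebra $K_A$ is exact and commutative. The "if" direction thus follows from Theorem 2.

Conversely, suppose all the traces are exact. By Theorem 2, $K_A$ is separable for every simple $A$. By Lemmas 5.2 and 5.1(c), every simple commutative algebra in $\mathcal C'$ is separable. So is every finite product of such algebras.

(b) If $\mathbf 1$ is the only simple commutative algebra, then $K_A=K_B=\mathbf 1$ for simple $A,B$. The algebra $\operatorname{Tr}(A\otimes B)$ is nonzero, since its unit is nonzero. It is therefore simple by Theorem 1(a).

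Conversely, suppose all the traces are simple, and let $A$ be simple. Choosing $B$ as in the proof of Theorem 2 shows that $K_A\otimes K_A$ is simple. Multiplication $K_A\otimes K_A\to K_A$ is then an isomorphism. So $K_A$ has Frobenius–Perron dimension $1$, and $K_A=\mathbf 1$. Now apply Lemma 5.2. ∎

## 6. Braided categories

Let $(\mathcal B,\beta)$ be a finite braided tensor category. The left centre $C_l(A)$ and right centre $C_r(A)$ of an algebra $A$ are the largest subobjects $i:V\hookrightarrow A$ satisfying, respectively,
$$m\beta(i\otimes A)=m(i\otimes A),\qquad m\beta(A\otimes i)=m(A\otimes i).$$
Reversing the braiding exchanges them. For Frobenius algebras in ribbon categories, these centres and their behaviour under tensor products were studied in [FFRS].

The two half-braidings $\beta_{c,-}$ and $\beta_{-,c}^{-1}$ give two $\alpha$-induction functors $\mathcal B\to{}_A\mathcal B_A$, $c\mapsto F_A(c)$. By [GL, Theorem 5.5], the module category $\mathcal B_A$ is *fully exact* if and only if a specified one of them preserves projectives. It is *op-fully exact* if and only if the other does. Which is which is a convention that will not matter. By [GL], $\mathcal B_A$ is fully dualizable if and only if both conditions hold.

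**Theorem 6.1.** *Let $A,B$ be exact algebras in $\mathcal B$.*

*(a) $\operatorname{Id}(A\otimes B)\cong\operatorname{Id}(C_l(A)\otimes C_r(B))$.*

*(b) The $\alpha$-induction defined by $\beta_{-,c}^{-1}$ preserves projectives if and only if $C_l(A)$ is separable. The other does if and only if $C_r(A)$ is separable. Thus $\mathcal B_A$ is fully dualizable if and only if both centres are separable.*

*(c) Every exact $\mathcal B$-module category is fully exact if and only if every exact commutative algebra in $\mathcal B$ is separable. In that case all exact $\mathcal B$-module categories are fully dualizable.*

*Proof.* Take $\mathcal C=\mathcal M=\mathcal B$ and $\Phi(c)=(c,\beta_{-,c}^{-1})$. Then $\operatorname{Tr}$ is the identity. An object $(V,\sigma)$ centralizes $\Phi(\mathcal B)$ exactly when $\sigma=\beta_{V,-}$. Hence $\mathcal C'=\mathcal B$, and $K_A=C_l(A)$ by (4).

Let $B^-=(B,m_B\beta^{-1})$. It has the same ideals as $B$, so it is exact. Formula (3) identifies $\operatorname{Tr}(A\otimes B^-)$ with the braided tensor product $A\otimes B$. Also $C_l(B^-)=C_r(B)$. So Theorem 1(b) gives (a).

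For (b) and (c), apply Theorems 2 and 3(a) to $\beta$ and to the reverse braiding. The two braidings have the same commutative algebras. ∎

**Corollary 6.2.** *In characteristic zero there is a non-semisimple finite braided tensor category over which every exact module category is fully exact.*

*Proof.* Ostrik and Utiralova construct, from quantum $G_2$ in characteristic zero, a non-semisimple modular category $\mathcal B=\bar{\mathcal C}(G_2,G_2(a_1),7,q)$ whose only indecomposable exact commutative algebra is $\mathbf 1$ [OU, Theorem 1.4]. Apply Theorem 6.1(c). ∎

This answers the question in [GL] and disproves the characteristic-zero statement suggested there. It also shows that the sufficient condition coming from [JY] is not necessary. In this example $\mathcal Z(\mathcal B)\simeq\mathcal B\boxtimes\mathcal B^{\mathrm{rev}}$, and $\Phi(P)=\mathbf 1\boxtimes P$ is not projective for $P\neq0$.

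Finally, we prove the conjecture of [GL] on small quantum groups.

**Corollary 6.3.** *Let $(H,R)$ be a finite-dimensional pointed quasitriangular Hopf algebra. Suppose $R\in H_1\otimes H_2$, where $H_1,H_2$ are proper Hopf subalgebras containing all grouplike elements. Then $\mathrm{Vec}$, as a module category over $\operatorname{Rep}H$ via the forgetful functor, is neither fully exact nor op-fully exact.*

*This applies to $u_q(\mathfrak g)$ with its standard $R$-matrix, for every simple $\mathfrak g$, taking $H_1,H_2$ to be the two Borel parts.*

*Proof.* We have $\mathrm{Vec}\simeq(\operatorname{Rep}H)_A$ for $A=H^*$, with the convolution product and the action $(hf)(x)=f(xh)$. Put
$$L_j=\{f\in H^*:f(bx)=\varepsilon(b)f(x)\text{ for all }b\in H_j,\ x\in H\}.$$
This subalgebra is the value at $\mathbf 1$ of the right adjoint of restriction $\operatorname{Rep}H\to\operatorname{Rep}H_j$. It is therefore simple in $\operatorname{Rep}H$, by Lemma 2.2(b).

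For $f,g\in H^*$ and $x\in H$,
$$\big(m\beta(f\otimes g)\big)(x)=(f\otimes g)(\Delta^{\mathrm{op}}(x)R)=(f\otimes g)(R\Delta(x)).$$
Since $(\varepsilon\otimes\mathrm{id})R=(\mathrm{id}\otimes\varepsilon)R=1$, this equals $(fg)(x)$ whenever $f\in L_1$ or $g\in L_2$. Hence $L_1\subset C_l(A)$ and $L_2\subset C_r(A)$.

The algebra $L_j$ is dual to the quotient coalgebra $H/H_j^+H$, where $H_j^+$ is the augmentation ideal of $H_j$. By the Nichols–Zoeller freeness theorem, its dimension is $\dim H/\dim H_j>1$. The coradical of a quotient coalgebra is contained in the image of the coradical [M, Corollary 5.3.5]. Here that image is one-dimensional, because $H$ is pointed and all its grouplikes lie in $H_j$.

So $L_j$ is a local $k$-algebra with nonzero radical. It is not separable over $k$, and hence not separable in $\operatorname{Rep}H$. By Lemma 5.1(c), neither centre of $A$ is separable. Theorem 6.1(b) finishes the proof. ∎
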